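\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\HH}{\mathcal H(M,\delta)}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Periodic Schr\"odinger operators with Hardy type poles]{Absolute continuity of the spectrum for periodic Schr\"odinger operators with large Hardy type poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a periodic Schr\"odinger operator in $\Rn$, $n\ge3$, has purely absolutely continuous spectrum when its potential consists of an $L^{n/2}_{loc}$ part and finitely many poles per cell of the form
\[
\frac{\mu_j}{|x-x_j|^2}+\frac{b_j\cdot(x-x_j)}{|x-x_j|^3}.
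\]
The only restriction on $\mu_j$ and $b_j$ is that the energy be coercive. The same holds for all coercive radial poles of Hardy type, also in the presence of a periodic magnetic potential. For such singularities this removes the smallness assumption in the theorems of Shen, Danilov and Seo.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the spectral theory of periodic operators is to show that no spectral band collapses to a point or, equivalently, that the spectrum is purely absolutely continuous; see the survey \cite{Ku}. We solve it here for the operator $-\Delta+V$ in $\Rn$, $n\ge3$, when the periodic potential $V$ has poles such as
\begin{equation}\label{pole}
\frac{\mu_j}{|x-x_j|^2}+\frac{b_j\cdot(x-x_j)}{|x-x_j|^3},\qquad \mu_j\in\R,\quad b_j\in\Rn,
\end{equation}
whose strength is not small. Thomas \cite{Th} proved absolute continuity for $V\in L^2_{loc}(\R^3)$. Shen \cite{Sh1} reached the scale invariant class $L^{n/2}_{loc}$ for all $n\ge3$. He also treated potentials in weak $L^{n/2}$, provided that
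\begin{equation}\label{small}
\limsup_{t\to\infty}\ t\,\big|\{x\in Q: |V(x)|>t\}\big|^{2/n}\quad\text{is sufficiently small},
\end{equation}
where $Q$ is a period cell. Later works cover the Morrey classes \cite{Sh3}, a still larger class in dimension three (Seo \cite{Se}), and weak $L^{n/2}$ together with a magnetic field (Danilov \cite{Da}). Each has a smallness hypothesis analogous to \eqref{small}, and so applies to \eqref{pole} only if $|\mu_j|+|b_j|$ is small. The Kato class of \cite{Sh2} does not contain such poles. Bloch waves for large inverse square poles are studied in \cite{HLNU}, but to our knowledge the absence of flat bands has remained open, even for one pole $\mu|x-x_1|^{-2}$ per cell on a general smooth background.

The source of the difficulty is scaling. In Thomas's method the quasimomentum is given a large imaginary part, of size $\tau$, and $V$ is treated as a perturbation. But the Laplacian and the potential \eqref{pole} have the same homogeneity, so at distance $1/\tau$ from a pole nothing is gained by increasing $\tau$. The pole must be included in the operator which one inverts.

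Our main tool is a Carleman estimate which does this. For $M>0$ and $0<\delta\le1$, let $\HH$ be the set of real measurable functions $W$ on $\Rn$ such that
\begin{equation}\label{class}
|W(x)|\le\frac{M}{|x|^2},\qquad \int\big(|\nabla\phi|^2+W|\phi|^2\big)\ge\delta\int|\nabla\phi|^2\quad\text{for all }\phi\in H^1(\Rn).
\end{equation}
By Hardy's inequality, $\mu|x|^{-2}$ belongs to such a class exactly when $\mu>-(n-2)^2/4$. More generally, for bounded $a$, the potential $|x|^{-2}a(x/|x|)$ does so exactly when the lowest eigenvalue of $-\Delta_{\sn}+a$ exceeds $-(n-2)^2/4$. Below this threshold the operator is not semibounded. We call $W$ \emph{even in the direction} $e\in\sn$ if $W(x-2(x\cdot e)e)=W(x)$.

\begin{thrm}\label{T:carl}
Let $n\ge3$ and let $W\in\HH$ be even in the direction $e$. There is $C=C(n,M,\delta)$ such that for all $\tau>0$ and all $u\in C_0^\infty(\Rn)$,
\begin{align}
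\big\||x|^{-1}e^{\tau e\cdot x}u\big\|_{L^2}&\le C\big\||x|\,e^{\tau e\cdot x}(-\Delta+W)u\big\|_{L^2},\label{carl1}\\
\big\|e^{\tau e\cdot x}u\big\|_{L^{\frac{2n}{n-2}}}&\le C\big\|e^{\tau e\cdot x}(-\Delta+W)u\big\|_{L^{\frac{2n}{n+2}}}.\label{carl2}
\end{align}
\end{thrm}

For $W=0$, inequality \eqref{carl2} is due to Kenig, Ruiz and Sogge \cite{KRS}, and it extends to small $M$ by perturbation. Uniform resolvent estimates for large inverse square potentials are proved in \cite{BM}, \cite{MZZ}. They involve a spectral parameter, but no exponential weight.

To state the main result, let $\Gamma\subset\Rn$ be any lattice. Let $x_1,\dots,x_N\in\Rn$ and $r_0>0$ be such that the balls $B_{r_0}(x_j+\gamma)$, $1\le j\le N$, $\gamma\in\Gamma$, are pairwise disjoint. We consider
\begin{equation}\label{V}
V(x)=V_0(x)+\sum_{j=1}^N\sum_{\gamma\in\Gamma}\big(\mathbf 1_{B_{r_0}}W_j\big)(x-x_j-\gamma),
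\end{equation}
where $V_0\in L^{n/2}_{loc}(\Rn)$ is real and $\Gamma$-periodic, and $W_j\in\HH$. The operators below are defined by their quadratic forms on $H^1(\Rn)$, and $D=-i\nabla$.

\begin{thrm}\label{T:ac}
Let $n\ge3$ and let $V$ be as in \eqref{V}, with arbitrary $M>0$ and $0<\delta\le1$. Suppose that there is $e\in\sn$ such that each $W_j$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $W_j$ is even in the direction $e$;
\item[(b)] $W_j(x)=|x|^{-2}a_j(x/|x|)$ with $a_j$ real analytic, and $W_j$ is even in some direction, which may depend on $j$.
\end{itemize}
Then the spectrum of $-\Delta+V$ is purely absolutely continuous.

If all the $W_j$ are radial, the same is true of $(D-A)^2+V$ for every continuous $\Gamma$-periodic $A:\Rn\to\Rn$ which belongs to $H^s_{loc}$ for some $s>(n-2)/2$.
\end{thrm}

Radial poles satisfy (a), however they oscillate as $|x|\to0$. The poles \eqref{pole} satisfy (b), whatever the orientations of the dipole moments $b_j$. No symmetry is required of the lattice, of the positions $x_j$, or of $V_0$. This separates Theorem \ref{T:ac} from the results of Friedlander \cite{Fr} and Tikhomirov--Filonov \cite{TF}, where the whole operator is invariant under a reflection and the potential is at least in $L^{n/2}_{loc}$. We do not treat the borderline case $\delta=0$, and we do not know whether the theorem holds for large poles with no symmetry.

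Both theorems rest on a Liouville property, Lemma \ref{L:key}. In the language of inverse scattering, it says that an even potential in $\HH$ has no Faddeev exceptional points in the direction normal to its mirror. For potentials coming from a conductivity, exceptional points are known to be absent in the plane \cite{Na}, and in dimension three at large and at small complex frequencies \cite{SU}, \cite{CKS}. Here scale invariance leaves no large or small frequency regime to work in. We use instead a reflection to turn a Wronskian into an energy. This idea is borrowed from Friedlander \cite{Fr}, but we apply it to the blow-up of a single pole rather than to the periodic operator.

Section \ref{S:carl} contains the proof of Theorem \ref{T:carl}, and ends with that of Lemma \ref{L:key}. In Section \ref{S:ac} we prove Theorem \ref{T:ac}, by showing that the complex Bloch solutions of a flat band would have to concentrate at the poles, and that this is impossible. The background terms $V_0$ and $A$ are handled with estimates of Danilov \cite{Da}, which we state where they are used.

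\section{Proof of Theorem \ref{T:carl}}\label{S:carl}

We first fix the notation. The ball of centre $x_0$ and radius $r$ is $B_r(x_0)$, and $B_r=B_r(0)$. The space $H^{-1}(B_r)$ is the dual of $H^1_0(B_r)$, the latter with the full $H^1$ norm. For $\eta=\tau\om$, with $\tau>0$ and $\om\in\sn$, we set
\[
P_\eta=e^{\eta\cdot x}(-\Delta)e^{-\eta\cdot x}=(D+i\eta)^2=-\Delta+2\eta\cdot\nabla-\tau^2.
\]
The symbol $p_\eta(\xi)=|\xi|^2-\tau^2+2i\eta\cdot\xi$ vanishes on the sphere $\Sigma=\{\xi\cdot\om=0,\ |\xi|=\tau\}$, which has codimension two. Let $d(\xi)=\operatorname{dist}(\xi,\Sigma)$. If $\xi'$ is the component of $\xi$ orthogonal to $\om$, then
\[
|p_\eta(\xi)|^2=d(\xi)^2\big((\xi\cdot\om)^2+(|\xi'|+\tau)^2\big).
\]
It follows that
\begin{equation}\label{symb}
\tau d(\xi)\le|p_\eta(\xi)|\le|\xi|^2+\tau^2,\qquad\text{and}\qquad |p_\eta(\xi)|\ge\tfrac19|\xi|^2\ \ \text{if }d(\xi)\ge\tau/2.
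\end{equation}
As in Haberman and Tataru \cite{HT}, we let $X_\eta$ be the space of tempered distributions $v$ with $\hat v\in L^1_{loc}$ and
\[
\|v\|_{X_\eta}^2=\int|p_\eta|\,|\hat v|^2\,d\xi<\infty.
\]
Since $1/|p_\eta|$ is locally integrable, this is a Hilbert space. It contains $H^1(\Rn)$ as a dense subspace, and $P_\eta$ is an isometry of $X_\eta$ onto its dual $X_\eta^*$.

The first lemma collects some bounds for these spaces. The argument for \eqref{loc} is the localisation argument of \cite{HT}. We give it in full because it will be repeated on the torus.

\begin{lemma}\label{L:X}
There is $C=C(n)$ such that for $v\in X_\eta$, $r\ge1/\tau$ and $K\ge1$,
\begin{gather}
\int_{B_r}\big(|\nabla v|^2+\tau^2|v|^2\big)\le C\tau r\,\|v\|_{X_\eta}^2,\label{loc}\\
\int_{\Rn}\frac{|v|^2}{|x|^2}\le C\|v\|_{X_\eta}^2,\qquad \int_{|x|>K/\tau}\frac{|v|^2}{|x|^2}\le\frac CK\|v\|_{X_\eta}^2,\label{hardy}\\
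\|v\|_{L^{\frac{2n}{n-2}}}\le C\|v\|_{X_\eta}.\label{sob}
\end{gather}
\end{lemma}

\begin{proof}
For $0<s\le\rho$, the part of $\Sigma$ lying in a ball of radius $2\rho$ is covered by $C(\rho/s)^{n-2}$ balls of radius $s$. Hence $|\{d<s\}\cap B_\rho(\xi_0)|\le Cs^2\rho^{n-2}$, and so
\begin{equation}\label{avg}
\int_{B_\rho(\xi_0)}\frac{d\xi}{d(\xi)}\le C\rho^{n-1},\qquad \xi_0\in\Rn,\ \rho>0.
\end{equation}
Let $\phi\in C_0^\infty(B_r)$, and let $\chi_r=\chi(\cdot/r)$, where $\chi\in C_0^\infty$ equals $1$ on $B_1$. Since $\phi=\chi_r\phi$, the Cauchy--Schwarz inequality gives $|\hat\phi|^2\le C|\hat\phi|^2*|\hat\chi_r|$. Using \eqref{avg} with $\rho=2^k/r$, $k\ge0$, and the rapid decay of $\hat\chi$, we find
\[
\int\frac{|\hat\phi|^2}{|p_\eta|}\,d\xi\le\frac C\tau\|\phi\|_{L^2}^2\,\sup_{\xi_0}\int\frac{r^n|\hat\chi(r(\xi-\xi_0))|}{d(\xi)}\,d\xi\le\frac{Cr}\tau\|\phi\|_{L^2}^2.
\]
By duality,
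\begin{equation}\label{loc0}
\|v\|_{L^2(B_r)}^2\le Cr\tau^{-1}\|v\|_{X_\eta}^2.
\end{equation}
Write $v=v'+v''$, where $\widehat{v'}=\mathbf 1_{\{d<\tau/2\}}\hat v$. Then $\|\nabla v'\|_{X_\eta}\le2\tau\|v\|_{X_\eta}$, while $\|\nabla v''\|_{L^2}\le3\|v\|_{X_\eta}$ by \eqref{symb}. Applying \eqref{loc0} to $v$ and to $\nabla v'$ proves \eqref{loc}.

The second inequality in \eqref{hardy} follows by summing \eqref{loc0} over dyadic annuli. The first follows from the second with $K=1$, Hardy's inequality in $B_{1/\tau}$, and \eqref{loc}.

For \eqref{sob} we use a consequence of the Stein--Tomas theorem, see \cite[Lemma 2.2]{Da}: if $\hat w$ is supported in $\{d\le s\}$, with $s\le\tau/2$, then
\[
\|w\|_{L^{\frac{2n}{n-2}}}\le Cs^{\frac12+\frac1n}\tau^{\frac12-\frac1n}\|w\|_{L^2}.
\]
By \eqref{symb}, the part of $v'$ with frequencies in $\{s/2<d\le s\}$ thus has $L^{2n/(n-2)}$ norm at most $C(s/\tau)^{1/n}\|v\|_{X_\eta}$. We sum over $s=2^{-k}\tau$, $k\ge1$, and apply Sobolev's inequality to $v''$.
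\end{proof}

Let now $W\in\HH$ and $\om\in\sn$. By \eqref{hardy} and duality,
\begin{equation}\label{Wv}
\|Wv\|_{X_\om^*}\le CM\big\||x|^{-1}v\big\|_{L^2}.
\end{equation}
In particular $P_\om+W:X_\om\to X_\om^*$ is bounded. Since $\|v\|_{X_\om}=\|P_\om v\|_{X_\om^*}$, we also have
\[
\|v\|_{X_\om}\le\|(P_\om+W)v\|_{X_\om^*}+CMK^{-1/2}\|v\|_{X_\om}+CM\big\||x|^{-1}v\big\|_{L^2(B_K)}.
\]
For a large enough $K_0=K_0(n,M)$ this gives
\begin{equation}\label{conc}
\|v\|_{X_\om}\le2\|(P_\om+W)v\|_{X_\om^*}+CM\big\||x|^{-1}v\big\|_{L^2(B_{K_0})},\qquad v\in X_\om.
\end{equation}
The last term is not small, and the rest of the proof consists in removing it. Near the pole we use coercivity.

\begin{lemma}\label{L:cac}
Let $W\in\HH$, $\om\in\sn$, $K\ge1$ and $v\in H^1(B_{2K})$. Then, with $C=C(n,\delta)$,
\[
\big\||x|^{-1}v\big\|_{L^2(B_K)}\le C\Big(\|(P_\om+W)v\|_{H^{-1}(B_{2K})}+\|v\|_{L^2(B_{2K})}\Big).
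\]
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(B_{2K})$ with $0\le\chi\le1$, $|\nabla\chi|\le2$ and $\chi=1$ on $B_K$. If $F=(P_\om+W)v$, then
\[
\operatorname{Re}\langle F,\chi^2v\rangle=\int\big(|\nabla(\chi v)|^2+W|\chi v|^2\big)-\int\big(|\nabla\chi|^2+\om\cdot\nabla(\chi^2)+\chi^2\big)|v|^2.
\]
By \eqref{class},
\[
\delta\|\nabla(\chi v)\|_{L^2}^2\le C\|F\|_{H^{-1}(B_{2K})}\big(\|\nabla(\chi v)\|_{L^2}+\|v\|_{L^2(B_{2K})}\big)+C\|v\|_{L^2(B_{2K})}^2.
\]
We absorb the gradient on the right and apply Hardy's inequality to $\chi v$.
\end{proof}

We say that $\om\in\sn$ is \emph{exceptional} for $W$ if there is a nonzero function $v$ such that
\begin{equation}\label{exc}
v\in H^1_{loc}(\Rn),\qquad |x|^{-1}v\in L^2(\Rn),\qquad (P_\om+W)v=0\ \ \text{in }\Rn.
\end{equation}

\begin{lemma}\label{L:fred}
Let $W\in\HH$ and $\om\in\sn$. Then $P_\om+W:X_\om\to X_\om^*$ is a Fredholm operator of index zero, and its kernel is the set of solutions of \eqref{exc}.
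\end{lemma}

\begin{proof}
By \eqref{symb}, the norm of $X_\om^*$ dominates that of $H^{-1}(B_K)$ for every $K$. So \eqref{conc} and Lemma \ref{L:cac} give
\[
\|v\|_{X_\om}\le C\|(P_\om+W)v\|_{X_\om^*}+C\|v\|_{L^2(B_{2K_0})}.
\]
The restriction map $X_\om\to L^2(B_{2K_0})$ is compact by \eqref{loc}. Hence $P_\om+W$ has closed range and finite dimensional kernel. The same applies to $tW\in\HH$ for $0\le t\le1$. The index of a semi-Fredholm operator is constant along a continuous path, and at $t=0$ it is zero.

Elements of the kernel satisfy \eqref{exc} by Lemma \ref{L:X}. Conversely, let $v$ satisfy \eqref{exc}. Then $Wv\in X_\om^*$ by \eqref{Wv}, so $P_\om v_0=-Wv$ for some $v_0\in X_\om$. The function $h=v-v_0$ satisfies $P_\om h=0$ and $(1+|x|)^{-1}h\in L^2$. Thus $\hat h$ belongs to $H^{-1}(\Rn)$ and is supported in $\Sigma$. A compact submanifold of codimension two has zero capacity, which means that $C_0^\infty(\Rn\setminus\Sigma)$ is dense in $H^1(\Rn)$. Therefore $\hat h=0$, and $v=v_0\in X_\om$.
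\end{proof}

We write $W_m\rightharpoonup W$ if $|x|^2W_m\to|x|^2W$ in the weak-$*$ topology of $L^\infty(\Rn)$. The class $\HH$ is sequentially compact for this convergence, since $|\phi|^2|x|^{-2}\in L^1$ for $\phi\in H^1$. Evenness in a given direction passes to the limit. The class is also invariant under rotations and under the dilations $W\mapsto\tau^{-2}W(\cdot/\tau)$.

\begin{lemma}\label{L:comp}
Let $\om_m\to\om$ in $\sn$ and $W_m\rightharpoonup W$ in $\HH$, and suppose that $\om$ is not exceptional for $W$.
\begin{itemize}
\item[(i)] Let $v_m$ be bounded in $H^1_{loc}(\Rn)$, with $\||x|^{-1}v_m\|_{L^2(B_{R_m})}$ bounded for some $R_m\to\infty$. If $(P_{\om_m}+W_m)v_m\to0$ in $H^{-1}(B_K)$ for every $K$, then $\||x|^{-1}v_m\|_{L^2(B_K)}\to0$ for every $K$.
\item[(ii)] There is no sequence $v_m$ with $\|v_m\|_{X_{\om_m}}=1$ and $\|(P_{\om_m}+W_m)v_m\|_{X_{\om_m}^*}\to0$.
\end{itemize}
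\end{lemma}

\begin{proof}
(i) Every subsequence has a further subsequence along which $v_m$ converges to some $v$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. By Fatou's lemma $|x|^{-1}v\in L^2(\Rn)$. Let $\phi\in C_0^\infty(B_K)$. Since $v\phi|x|^{-2}\in L^1$, we have $\int W_mv\phi\to\int Wv\phi$. Moreover, splitting the integral at $|x|=\ve$,
\[
\Big|\int W_m(v_m-v)\phi\Big|\le C\ve^{\frac{n-2}2}\big\||x|^{-1}(v_m-v)\big\|_{L^2(B_K)}+C\ve^{-2}\|v_m-v\|_{L^2(B_K)}.
\]
Letting $m\to\infty$ and then $\ve\to0$, we see that $W_mv_m\to Wv$ as distributions. Hence $v$ satisfies \eqref{exc}, and so $v=0$. Thus the whole sequence tends to zero in $L^2_{loc}$, and Lemma \ref{L:cac} gives the claim.

(ii) By Lemma \ref{L:X} such a sequence would satisfy the hypotheses of (i). The conclusion of (i) then contradicts \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:carl}]
After a rotation and a dilation, we may assume that $\tau=1$ and that $e=e_1$ is the first coordinate vector. We claim that
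\begin{equation}\label{Xest}
\|v\|_{X_{e_1}}\le C(n,M,\delta)\,\|(P_{e_1}+W)v\|_{X_{e_1}^*},\qquad v\in X_{e_1}.
\end{equation}
The symmetry of $W$ enters only through the following result, which we prove below.

\begin{lemma}\label{L:key}
If $W\in\HH$ is even in the direction $e$, then $e$ is not exceptional for $W$.
\end{lemma}

If \eqref{Xest} were false, there would be $W_m\in\HH$, even in the direction $e_1$, and $v_m$ of norm one in $X_{e_1}$, such that $(P_{e_1}+W_m)v_m\to0$ in $X_{e_1}^*$. Along a subsequence $W_m\rightharpoonup W_\infty\in\HH$, and $W_\infty$ is even in the direction $e_1$. By Lemma \ref{L:key}, this contradicts Lemma \ref{L:comp}(ii). So \eqref{Xest} holds.

Now take $v=e^{x_1}u$ and $F=(P_{e_1}+W)v=e^{x_1}(-\Delta+W)u$. By \eqref{hardy} and \eqref{sob}, the left-hand sides of \eqref{carl1} and \eqref{carl2} are at most $C\|v\|_{X_{e_1}}$. By the dual inequalities, $\|F\|_{X_{e_1}^*}$ is at most $C\||x|F\|_{L^2}$, and also at most $C\|F\|_{L^{2n/(n+2)}}$. The theorem therefore follows from \eqref{Xest}.
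\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key}]
Let $e=e_1$ and let $v$ satisfy \eqref{exc} with $\om=e_1$. The equation has real coefficients, so we may take $v$ real. By Lemma \ref{L:fred}, $v\in X_{e_1}$. We first observe that
\begin{equation}\label{oR}
\lim_{R\to\infty}\frac1R\int_{B_R}\big(|\nabla v|^2+v^2\big)=0.
\end{equation}
Indeed, $w\mapsto\limsup_{R\to\infty}R^{-1/2}\|w\|_{H^1(B_R)}$ is a continuous seminorm on $X_{e_1}$ by \eqref{loc}, and it vanishes on the dense subspace $H^1(\Rn)$.

Write $x=(x_1,x')$ and $\tilde f(x)=f(-x_1,x')$. The function $u=e^{-x_1}v$ solves $(-\Delta+W)u=0$ in $\Rn$. Since $W$ is even, so do
\[
\tilde u=e^{x_1}\tilde v,\qquad u_+=\tfrac12(u+\tilde u),\qquad u_-=\tfrac12(u-\tilde u).
\]
By Hardy's inequality these equations may be tested against any compactly supported function in $H^1(\Rn)$. Consider the energy of the upper half-space,
\[
\mathcal E(f,g)=\int_{x_1>0}\big(\nabla f\cdot\nabla g+Wfg\big).
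\]
For $R\ge1$, let $\chi\in C_0^\infty(B_{2R})$ be radial, with $0\le\chi\le1$, $|\nabla\chi|\le2/R$ and $\chi=1$ on $B_R$. We have
\begin{equation}\label{three}
\mathcal E(u_+,\chi^2u_+)=0,\qquad \mathcal E(u_-,\chi^2u_-)=0,\qquad \mathcal E(u_+,\chi^2u_-)=0.
\end{equation}
For the first two identities we test the equation for $u_\pm$ against $\chi^2u_\pm$, and note that the integrand is even in $x_1$. For the third we test the equation for $u_+$ against $\mathbf 1_{\{x_1>0\}}\chi^2u_-$. This function belongs to $H^1(\Rn)$, because $u_-$ is odd and so has zero trace on $\{x_1=0\}$.

Since $u=u_++u_-$, the identities \eqref{three} give
\begin{align*}
\mathcal E(u,\chi^2u)&=\mathcal E(u_-,\chi^2u_+)-\mathcal E(u_+,\chi^2u_-)
=\int_{x_1>0}\nabla(\chi^2)\cdot\big(u_+\nabla u_--u_-\nabla u_+\big)\\
&=\frac12\int_{x_1>0}\nabla(\chi^2)\cdot\big(\tilde u\nabla u-u\nabla\tilde u\big).
\end{align*}
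The potential has dropped out. The exponential factors drop out as well, since
\[
\tilde u\nabla u-u\nabla\tilde u=\tilde v\nabla v-v\nabla\tilde v-2v\tilde v\,e_1.
\]
Using also that $|u|\le|v|$ when $x_1>0$, we obtain
\begin{equation}\label{energy}
\mathcal E(\chi u,\chi u)=\mathcal E(u,\chi^2u)+\int_{x_1>0}|\nabla\chi|^2u^2\le\frac CR\int_{B_{2R}}\big(|\nabla v|^2+v^2\big).
\end{equation}
On the other hand, we may apply \eqref{class} to the even function $(\chi u)(|x_1|,x')$. As $W$ is even, this yields
\[
\mathcal E(\chi u,\chi u)\ge\delta\int_{B_R\cap\{x_1>0\}}|\nabla u|^2.
\]
We combine this with \eqref{energy} and \eqref{oR}, and let $R\to\infty$. It follows that $u$ equals a constant $c$ in $\{x_1>0\}$. There $v=ce^{x_1}$, and \eqref{oR} forces $c=0$. Finally, $W$ is locally bounded in the connected set $\Rn\setminus\{0\}$. The classical unique continuation theorem for bounded potentials then gives $u\equiv0$.
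\end{proof}

\section{Proof of Theorem \ref{T:ac}}\label{S:ac}

In Thomas's argument the imaginary part of the quasimomentum points along a lattice vector, and one direction has to serve for all the poles. The mirrors in Theorem \ref{T:ac} need not be parallel, nor related to the lattice. The next lemma provides the necessary freedom.

\begin{lemma}\label{L:dir}
Let $W\in\HH$. The directions which are not exceptional for $W$ form an open subset of $\sn$. If $W$ satisfies condition {\rm(b)} of Theorem \ref{T:ac}, this subset is also dense.
\end{lemma}

\begin{proof}
Suppose that exceptional directions $\om_m$ converge to a direction $\om$ which is not exceptional. By Lemma \ref{L:fred} there are $v_m$ of norm one in $X_{\om_m}$ with $(P_{\om_m}+W)v_m=0$. This contradicts Lemma \ref{L:comp}(ii), and openness follows.

Let now $W=|x|^{-2}a(x/|x|)$ be even in the direction $\nu$, with $a$ real analytic. Fix a two-dimensional plane containing $\nu$, and let $\mathcal R_s$ be the rotation by the angle $s$ in that plane. By Lemma \ref{L:fred} and a change of variables, $\mathcal R_s\nu$ is exceptional for $W$ if and only if
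\[
L_s=P_\nu+W\circ\mathcal R_s:X_\nu\to X_\nu^*
\]
is not injective. The function $a$ extends holomorphically to a neighbourhood of $\sn$ in the complex quadric $\{z\cdot z=1\}$. So $s\mapsto a\circ\mathcal R_s$ extends to a holomorphic $C(\sn)$-valued function in a strip around $\R$, and by \eqref{hardy} $L_s$ is holomorphic there. By Lemma \ref{L:fred}, $L_s$ is Fredholm of index zero for real $s$, and hence for $s$ in a connected complex neighbourhood of $\R$. By Lemma \ref{L:key}, $L_0$ is invertible. The analytic Fredholm theorem shows that $L_s$ is invertible outside a discrete set. Thus each great circle through $\nu$ contains only finitely many exceptional directions.
\end{proof}

Next we introduce the periodic counterpart of $X_\eta$. Let $Q$ be a period cell and $\Gamma^*=\{\xi:\xi\cdot\Gamma\subset2\pi\mathbb Z\}$. Given $\gamma\in\Gamma\setminus\{0\}$, we put
\[
\om=\gamma/|\gamma|,\qquad \kappa=\pi\gamma/|\gamma|^2.
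\]
Let $Y_\tau$ be the space $e^{i\kappa\cdot x}H^1(\Rn/\Gamma)$, with the norm
\[
\|v\|_{Y_\tau}^2=\sum_{\xi\in\kappa+\Gamma^*}|p_{\tau\om}(\xi)|\,|v_\xi|^2,\qquad v=|Q|^{-1/2}\sum_{\xi\in\kappa+\Gamma^*}v_\xi e^{i\xi\cdot x}.
\]
We denote by $Y_\tau^*$ its dual with respect to the pairing of $L^2(Q)$. For $\xi\in\kappa+\Gamma^*$ we have $\xi\cdot\gamma\in\pi+2\pi\mathbb Z$, and therefore
\begin{equation}\label{gap}
d(\xi)\ge\pi/|\gamma|,\qquad |p_{\tau\om}(\xi)|\ge\pi\tau/|\gamma|.
\end{equation}

\begin{lemma}\label{L:Y}
There is $C=C(\Gamma,\gamma,r_0)$ such that for $v\in Y_\tau$, $x_0\in\Rn$ and $1\le K\le\tau r_0$,
\begin{gather}
\int_{B_{K/\tau}(x_0)}\big(|\nabla v|^2+\tau^2|v|^2\big)\le CK\|v\|_{Y_\tau}^2,\label{ploc}\\
\int_{B_{r_0}(x_0)}\frac{|v|^2}{|x-x_0|^2}\le C\|v\|_{Y_\tau}^2,\qquad
\int_{B_{r_0}(x_0)\setminus B_{K/\tau}(x_0)}\frac{|v|^2}{|x-x_0|^2}\le\frac CK\|v\|_{Y_\tau}^2.\label{phardy}
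\end{gather}
\end{lemma}

\begin{proof}
The norm is translation invariant, so we take $x_0=0$. The function $d$ is $1$-Lipschitz. Hence, by \eqref{gap}, $d(\zeta)\le Cd(\xi)$ whenever $\xi\in\kappa+\Gamma^*$ and $\zeta$ lies in the cell of $\Gamma^*$ centred at $\xi$. Comparing the sum with an integral, we deduce from \eqref{avg} that
\[
\sum_{\xi\in(\kappa+\Gamma^*)\cap B_\rho(\xi_0)}\frac1{d(\xi)}\le C\rho^{n-1},\qquad \rho\ge1/r_0.
\]
Let $\phi\in C_0^\infty(B_r)$, with $r\le r_0$. Using the last bound in place of \eqref{avg} in the proof of Lemma \ref{L:X}, we obtain
\[
\Big|\int_{\Rn}v\bar\phi\,\Big|^2\le C\|v\|_{Y_\tau}^2\sum_{\xi\in\kappa+\Gamma^*}\frac{|\hat\phi(\xi)|^2}{|p_{\tau\om}(\xi)|}\le\frac{Cr}\tau\|v\|_{Y_\tau}^2\|\phi\|_{L^2}^2.
\]
This is the analogue of \eqref{loc0} for $r\le r_0$. The splitting $v=v'+v''$, the summation over dyadic annuli and Hardy's inequality now give \eqref{ploc} and \eqref{phardy} exactly as before.
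\end{proof}

We shall use two results of Danilov. The first, \cite[Theorem 1.2]{Da}, implies that for every $\gamma$ and every periodic $U\in L^n_{loc}$,
\[
\|Uv\|_{L^2(Q)}\le C(n)\|U\|_{L^n(Q)}\|v\|_{Y_\tau}\qquad\text{for all large }\tau.
\]
For $\lambda\in\R$, write $|V_0-\lambda|^{1/2}$ as the sum of a function of small $L^n(Q)$ norm and a bounded function. Applying this inequality to the former and \eqref{gap} to the latter, we get
\begin{equation}\label{D1}
\|(V_0-\lambda)v\|_{Y_\tau^*}\le\ve(\tau)\|v\|_{Y_\tau},\qquad \ve(\tau)\to0\ \text{ as }\tau\to\infty.
\end{equation}
The second is \cite[Theorem 1.3 and Remark 3]{Da}. If $A$ is as in Theorem \ref{T:ac}, there are $\gamma\in\Gamma\setminus\{0\}$ and $C>0$, depending on $A$, such that
\begin{equation}\label{D2}
\|v\|_{Y_\tau}\le C\|(D+i\tau\om-A)^2v\|_{Y_\tau^*}\qquad\text{for all large }\tau.
\end{equation}
When $A=0$, inequality \eqref{D2} holds for every $\gamma$, with $C=1$, by the definition of the norm.

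\begin{proof}[Proof of Theorem \ref{T:ac}]
We prove both assertions together. Let $H=(D-A)^2+V$, with $A=0$ in the case of the first.

\medskip
\noindent\emph{Step 1: reduction to complex quasimomenta.} Take a smooth periodic partition of unity $\chi_0^2+\dots+\chi_N^2=1$, where $\chi_0$ vanishes near the poles and $\chi_j$, $j\ge1$, is supported in $B_{r_0}(x_j)+\Gamma$. We have $\sum_j|\nabla(\chi_ju)|^2=|\nabla u|^2+\sum_j|\nabla\chi_j|^2|u|^2$. Applying \eqref{class} in each ball, we find
\[
\int\big(|\nabla u|^2+(V-V_0)|u|^2\big)\ge\delta\int|\nabla u|^2-C\int|u|^2,
\]
both on $\Rn$ and on $\Rn/\Gamma$. The left-hand side is bounded on $H^1$ by Hardy's inequality, and $V_0$ and $A$ give form perturbations of relative bound zero. Thus the form of $H$ is closed and semibounded on $H^1(\Rn)$. For the same reason the Floquet fibres
\[
H(k)=(D+k-A)^2+V,\qquad k\in\mathbb C^n,
\]
are an entire family of type (B) in the sense of \cite{Ka}, with form domain $H^1(\Rn/\Gamma)$ and compact resolvent.

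The direct integral of such a family over the real quasimomenta has no singular continuous spectrum \cite{FS}. Suppose, for a contradiction, that $H$ has an eigenvalue $\lambda$. Then $\lambda$ is an eigenvalue of $H(k)$ for a set of real $k$ of positive measure. By the analytic Fredholm theorem it is an eigenvalue of $H(k)$ for every $k\in\mathbb C^n$. This is Thomas's reduction, see \cite{Th}, \cite{Ku}.

\medskip
\noindent\emph{Step 2: choice of the direction.} By the compactness of $\HH$, there is a sequence $\tau_m\to\infty$ such that
\[
W_{j,m}:=\tau_m^{-2}W_j(\cdot/\tau_m)\rightharpoonup W_{j,\infty}\in\HH,\qquad j=1,\dots,N.
\]
We claim that $\gamma\in\Gamma\setminus\{0\}$ can be chosen so that \eqref{D2} holds and $\om=\gamma/|\gamma|$ is exceptional for none of the $W_{j,\infty}$.

If all the $W_j$ are radial, the $W_{j,\infty}$ are even in every direction. By Lemma \ref{L:key} they have no exceptional directions, and we take the $\gamma$ provided by \eqref{D2}.

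Otherwise $A=0$, and \eqref{D2} holds for every $\gamma$. If $W_j$ satisfies (a), then $W_{j,\infty}$ is even in the direction $e$. By Lemmas \ref{L:key} and \ref{L:dir}, no direction near $e$ is exceptional for it. If $W_j$ satisfies (b), then $W_{j,\infty}=W_j$, and its non-exceptional directions form an open dense set. Hence there is a nonempty open set of directions which are exceptional for no $W_{j,\infty}$. The directions of lattice vectors are dense in $\sn$, and the claim follows.

\medskip
\noindent\emph{Step 3: the Bloch solutions concentrate at the poles.} We apply Step 1 with $k=\kappa+i\tau_m\om$, and multiply the eigenfunctions by $e^{i\kappa\cdot x}$. This gives $v_m\in Y_{\tau_m}$ such that
\begin{equation}\label{bloch}
\|v_m\|_{Y_{\tau_m}}=1,\qquad \big((D+i\tau_m\om-A)^2+V-\lambda\big)v_m=0.
\end{equation}
By \eqref{D2}, \eqref{D1} and the dual of the first inequality in \eqref{phardy},
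\[
1\le C\|(V-\lambda)v_m\|_{Y_{\tau_m}^*}\le C\ve(\tau_m)+C\sum_{j=1}^N\big\||x-x_j|^{-1}v_m\big\|_{L^2(B_{r_0}(x_j))}.
\]
Introduce the rescaled functions
\[
w_{j,m}(y)=\tau_m^{-\frac{n-2}2}\,v_m\big(x_j+y/\tau_m\big).
\]
The second inequality in \eqref{phardy} then gives, for each $K\ge1$ and all large $m$,
\begin{equation}\label{final}
1\le C\ve(\tau_m)+CK^{-1/2}+C\sum_{j=1}^N\big\||y|^{-1}w_{j,m}\big\|_{L^2(B_K)},
\end{equation}
with $C$ independent of $K$ and $m$.

\medskip
\noindent\emph{Step 4: concentration is impossible.} Fix $j$. We check the hypotheses of Lemma \ref{L:comp}(i) for the sequence $w_{j,m}$. By \eqref{ploc} it is bounded in $H^1(B_K)$ for every $K$. By \eqref{phardy}, the norms $\||y|^{-1}w_{j,m}\|_{L^2(B_{\tau_mr_0})}$ are bounded.

Let $\psi\in H^1_0(B_K)$, and let $m$ be so large that $K<\tau_mr_0$. The function
\[
\psi_m(x)=\tau_m^{\frac{n-2}2}\psi\big(\tau_m(x-x_j)\big)
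\]
is supported in $B_{r_0}(x_j)$. We extend it quasiperiodically to an element of $Y_{\tau_m}$. By \eqref{symb}, $\|\psi_m\|_{Y_{\tau_m}}\le\|\psi\|_{H^1}$. Testing \eqref{bloch} against $\psi_m$ and changing variables, we obtain
\begin{align*}
\big\langle(P_\om+W_{j,m})w_{j,m},\psi\big\rangle={}&\int_Q(\lambda-V_0)v_m\bar\psi_m\,dx+\int_{B_K}A_m\cdot(D+i\om)w_{j,m}\,\bar\psi\,dy\\
&+\int_{B_K}\Big(w_{j,m}\,A_m\cdot\overline{(D-i\om)\psi}-|A_m|^2w_{j,m}\bar\psi\Big)\,dy,
\end{align*}
where $A_m(y)=\tau_m^{-1}A(x_j+y/\tau_m)$. By \eqref{D1}, the first integral has modulus at most $\ve(\tau_m)\|\psi\|_{H^1}$. Since $A$ is bounded, the other two have modulus at most $C_K\tau_m^{-1}\|\psi\|_{H^1}$. Therefore
\[
(P_\om+W_{j,m})w_{j,m}\to0\quad\text{in }H^{-1}(B_K)\ \text{ for every }K.
\]
By Step 2, $\om$ is not exceptional for $W_{j,\infty}$. Lemma \ref{L:comp}(i) now shows that, for each fixed $K$, the sum in \eqref{final} tends to zero as $m\to\infty$. We are left with $1\le CK^{-1/2}$ for every $K\ge1$, which is absurd. Hence $H$ has no eigenvalues, and its spectrum is purely absolutely continuous.
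\end{proof}

\end{document}
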